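\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\k}{\mathsf k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\z}{\mathsf z}
\newcommand{\dd}{\mathrm d}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\modd}{\mathrm{mod{-}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
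\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Perf}{Perf}

\title[Thick subcategories over local rings]{Thick subcategories over local rings which are not complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a commutative Noetherian local ring $R$, let $\LL(R)$ be the ordered set of nonzero finitely generated thick subcategories in $D^b(\modd R)$. Elagin and Lunts found infinite descending chains and binary trees in $\LL(R)$ for $R=\k[y_1,\ldots,y_N]/(y_1,\ldots,y_N)^2$, $N\ge2$. We prove that such chains and trees exist if and only if $R$ is not a complete intersection. In that case every countable join-semilattice embeds in $\LL(R)$, and the classification of thick subcategories is a wild problem. The proof rests on a construction of orthogonal bricks of projective dimension one over a subalgebra of the Yoneda algebra of $R$.
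\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring with residue field $\k$. This paper concerns the set $\LL(R)$ of nonzero finitely generated thick triangulated subcategories in $D^b(\modd R)$. It is ordered by inclusion, and any two elements $T,T'$ have a join $\langle T,T'\rangle$. How complicated can this semilattice be?

For complete intersections it is governed by supports. The following result is due to Stevenson \cite{St}, see also Carlson and Iyengar \cite{CI}. We quote the form given by the main theorem of Liu and Pollitz \cite{LP}.

\begin{theorem}
\label{theorem_ci}
Let $R=Q/(f_1,\ldots,f_c)$, where $Q$ is a regular ring and $f_1,\ldots,f_c$ is a regular sequence. One can attach to every $X\in D^b(\modd R)$ a closed subset $V(X)$ in the homogeneous spectrum of $Q[\chi_1,\ldots,\chi_c]$, so that $X\in\langle Y\rangle$ if and only if $V(X)\subset V(Y)$.
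\end{theorem}

In particular, descending chains in $\LL(R)$ stabilize for these rings. In general the classification is expected to be wild, and Elagin and Lunts supported this expectation with one family of examples. Following them, call a family of nonzero subcategories $T_\e$, indexed by finite binary words, a \emph{descending binary tree} if $T_\e\subset T_\eta$ exactly when $\e$ extends $\eta$, and $T_\e\cap T_\eta=0$ when neither word extends the other.

\begin{theorem}[See {\cite[Theorems 1 and 2]{EL}}]
\label{theorem_EL}
Let $R_N=\k[y_1,\ldots,y_N]/(y_1,\ldots,y_N)^2$ with $N\ge 2$. Then the descending chain condition fails in $\LL(R_N)$, there is no least element in $\LL(R_N)$, and $\LL(R_N)$ contains a descending binary tree.
\end{theorem}

Their proof depends on the fact that $\Ext^\bullet_{R_N}(\k,\k)$ is a free algebra. They later obtained similar trees for nilpotent representations of quivers \cite{EL2}, and Gratz and Stevenson \cite[Example 8.3]{GS} deduced from \cite{EL} that the thick subcategories for $R_2$ do not form a distributive lattice. For arbitrary rings the closest result is that of Pollitz \cite{Po}: $R$ is a complete intersection if and only if every nonzero thick subcategory contains a nonzero perfect complex.

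We extend Theorem~\ref{theorem_EL}, in a stronger form, to all local rings which are not complete intersections. Nothing is assumed about the dimension, the characteristic or the residue field.

\begin{theoremintro}[See Section~\ref{section_lattice}]
\label{theorem_cantor}
Suppose $R$ is not a complete intersection. To every clopen subset $C$ of the Cantor set one can assign a finitely generated thick subcategory $T_C\subset\langle\k\rangle\subset D^b(\modd R)$ so that
\begin{enumerate}
\item $T_{C\cup C'}=\langle T_C,T_{C'}\rangle$;
\item $T_C\cap T_{C'}=0$ if and only if $C\cap C'=\emptyset$;
\item $T_C\subset T_{C'}$ if and only if $C\subset C'$.
\end{enumerate}
\end{theoremintro}

This gives the following dichotomy.

\begin{theoremintro}[See Section~\ref{section_applications}]
\label{theorem_dichotomy}
For a commutative Noetherian local ring $R$ the following are equivalent:
\begin{enumerate}
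\item $R$ is not a complete intersection;
\item the descending chain condition fails in $\LL(R)$;
\item $\LL(R)$ contains a descending binary tree;
\item every countable join-semilattice has a join-preserving embedding in $\LL(R)$.
\end{enumerate}
\end{theoremintro}

For countable $R$ the set $\LL(R)$ is countable, so (4) then describes exactly the semilattices that embed in it. The classification of thick subcategories is also wild in the sense of representation theory.

\begin{theoremintro}[See Section~\ref{section_applications}]
\label{theorem_wild}
Suppose $R$ is not a complete intersection, and let $\Gamma$ be any finitely generated associative $\k$-algebra. To every finite-dimensional $\Gamma$-module $V$ one can assign an object $X(V)\in\langle\k\rangle$ with the following property. One has $X(V)\in\langle X(V_i)\rangle_{i\in I}$ if and only if $V$ lies in the closure of $\{V_i\}_{i\in I}\cup\{0\}$ under kernels, cokernels and extensions.
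\end{theoremintro}

Elagin and Lunts also prove statements about minimal and almost maximal elements of $\LL(R_N)$, and these we do not generalize. In particular, we do not know whether $\LL(R)$ has a minimal element not contained in $\Perf R$ whenever $R$ is not a complete intersection.

\medskip
Here is an outline of the proof. The algebra $E=\Ext^\bullet_R(\k,\k)$ is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$. We find a subalgebra $\g\subset\pi$ of finite codimension and graded $U(\g)$-modules of projective dimension one having only scalar endomorphisms and no maps between one another (Theorem~\ref{theorem_bricks}). They take the place of the modules attached to good sets in \cite{EL}.

To construct them, we first find a finite subset of $\pi$ with trivial centralizer in high degrees (Section~\ref{section_centralizers}). We then perturb an element $\alpha\in\pi$ so that a non-scalar endomorphism of the cokernel would produce an element of this centralizer (Sections~\ref{section_symbols} and~\ref{section_bricks}). The perturbation is not homogeneous, and two auxiliary variables are used to homogenize it. In Section~\ref{section_objects} we pass from modules to complexes over $R$. No formality of $\RHom_R(\k,\k)$ and no free subalgebra of $\pi$ is needed.

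\subsection{Conventions and notation}

Modules are right modules unless stated otherwise. Thick subcategories are triangulated, and $\langle\mathcal G\rangle$ is the thick subcategory generated by $\mathcal G$. Thus $\langle\k\rangle$ consists of the complexes with cohomology of finite length.

The degree of a homogeneous element $x$ is $|x|$, and $[\ ,\ ]$ is the graded commutator. Commutation always means graded commutation. For graded modules, $\Hom$ and $\Ext^i$ refer to degree zero maps, and $\Hom^\bullet(M,M')=\bigoplus_j\Hom(M,M'[j])$. We write $p$ for the characteristic exponent of $\k$, so $p=1$ in characteristic zero.

In Sections~\ref{section_yoneda}--\ref{section_lattice} the ring $R$ is assumed not to be a complete intersection.

\section{The Yoneda algebra}
\label{section_yoneda}

Put $E=\Ext_R^\bullet(\k,\k)$. For $X\in\langle\k\rangle$ let $H(X)=\bigoplus_i\Hom(\k,X[i])$. This is a cohomological functor to graded $E$-modules, and $H(X)=0$ only for $X=0$. We use two classical facts.

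\begin{theorem}
\label{theorem_pi}
\begin{enumerate}
\item {\rm(Milnor--Moore, Andr\'e, Sj\"odin, see \cite[\S\S10.1, 10.2]{Av}.)} The algebra $E$ is the universal enveloping algebra of a graded Lie algebra $\pi=\bigoplus_{i\ge1}\pi^i$ with finite-dimensional components.
\item {\rm(Halperin \cite{Ha}.)} Since $R$ is not a complete intersection, $\pi^i\ne0$ for all $i\ge1$.
\end{enumerate}
\end{theorem}

Here squaring of odd elements is part of the Lie structure, and the PBW theorem holds in every characteristic. That is, the ordered monomials in a homogeneous basis of $\pi$, with odd elements occurring at most once, form a basis of $E$. The associated graded algebra is polynomial on the even variables and exterior on the odd ones.

The algebra $E$ is a connected graded Hopf algebra in which $\pi$ is primitive. It is free on either side over every graded Hopf subalgebra \cite[Theorem 4.4]{MM}, in particular over every subalgebra generated by homogeneous primitive elements.

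Put $E_n=U(\pi^{\ge n})$, and let $P_n\subset E_n$ be the space of primitive elements. A basis of $P_n$ consists of a homogeneous basis of $\pi^{\ge n}$ together with, for $p>1$, the powers $x^{p^i}$, $i\ge1$, of its even members. So the PBW symbol of a nonzero homogeneous even $e\in P_n$ is a nonconstant polynomial in even variables of degrees between $n$ and $|e|$. In particular, $e$ is not a zero divisor. The same remarks apply to $U(\pi/\pi^{\ge n})$.

For a graded Hopf subalgebra $B\subset E$ put
$$h^i(B)=\bigoplus_j\Ext^i_B(\k,E[j]).$$
This is the graded dual of $\Tor_i^B(\k,E^\vee)$, where the left module $E^\vee$ is the graded dual of~$E$. The next statement is part of the depth theorem of \cite{FHJLT}. We include a short proof valid in every characteristic.

\begin{prop}
\label{prop_depth}
One has $h^i(E)\ne0$ for some $i$.
\end{prop}
\begin{proof}
Let $X$ be the Matlis dual of the Koszul complex on generators of the maximal ideal. Then $0\ne X\in\langle\k\rangle$ and $H(X)$ is finite-dimensional. Let $\mathcal E=\RHom_R(\k,\k)$. The evaluation map $\RHom_R(\k,X)\otimes^L_{\mathcal E}\k\to X$ is an isomorphism, because $X\in\langle\k\rangle$. Applying $-\otimes^L_R\k$, we obtain a convergent Eilenberg--Moore spectral sequence
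$$\Tor^E(H(X),\Tor^R(\k,\k))\Longrightarrow\Tor^R(X,\k)\ne0.$$
Now $\Tor^R(\k,\k)\cong E^\vee$, and $H(X)$ has a finite filtration by shifts of $\k$. Hence $\Tor^E(\k,E^\vee)\ne0$.
\end{proof}

\section{Centralizers}
\label{section_centralizers}

The arguments of this section are of the kind used to study Engel elements in \cite{AH,FHJLT,FHT1}. Proposition~\ref{prop_centralizer} refines a result of \cite{FHT2}: we have to include $p$-th powers, and to choose the finite set in arbitrarily high degrees.

\begin{lemma}
\label{lemma_h}
Let $B\subset E$ be the subalgebra generated by a set $Y$ of homogeneous primitive elements.
\begin{enumerate}
\item A nonzero class in $h^i(B)$ has nonzero restriction to the subalgebra generated by some finite subset of $Y$.
\item Let $B'\subset B$ be a normal Hopf subalgebra with $h^i(B')=0$ for $i<d$. Then $h^i(B)=0$ for $i<d$, and $h^d(B)\to h^d(B')$ is injective.
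\item If $B$ is a polynomial algebra on $s$ even elements, then $h^i(B)=0$ for $i<s$. If $B$ is an exterior algebra on infinitely many odd primitive elements, then $h^i(B)=0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\Tor^B_i(\k,E^\vee)$ commutes with directed unions of algebras. Part (2) follows from the Hochschild--Serre spectral sequence \cite[XVI.6]{CE}. In (3), recall that $E$ is free over $B$. The polynomial case follows from the Koszul resolution. In the exterior case, $E$ is injective over the subalgebra on any finite set of the generators, so $h^i(B)=0$ for $i>0$ by (1). Also $h^0(B)=0$, since $B$ has zero socle.
\end{proof}

Let $d_n$ be the least $i$ with $h^i(E_n)\ne0$. By Proposition~\ref{prop_depth} and Lemma~\ref{lemma_h}(2), these numbers are finite and non-increasing. Choose $n_0$ and $d$ such that $d_n=d$ for all $n\ge n_0$, and fix $0\ne\omega\in h^d(E_{n_0})$. By Lemma~\ref{lemma_h}(1),(2), for each $m\ge n_0$ there is a finite homogeneous set $Y_m\subset\pi^{\ge m}$ such that
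\begin{equation}
\label{eq_detect}
\omega|_B\ne0\quad\text{for every graded Hopf subalgebra $B$ with } Y_m\subset B\subset E_{n_0}.
\end{equation}

\begin{lemma}
\label{lemma_engel}
Let $m\ge n_0$, and let $e\in P_{n_0}$ be homogeneous and even. If some power of $\ad e$ kills $Y_m$, then $e\in P_m$.
\end{lemma}
\begin{proof}
Suppose $e\notin P_m$. Then the image of $e$ in $U(\pi/\pi^{\ge m})=E\otimes_{E_m}\k$ is nonzero, so it is not nilpotent. Hence the powers of $e$ are part of a basis of $E$ over $E_m$.

Let $B\subset E_m$ be generated by all $(\ad e)^iY_m$, and let $B'=\bigoplus_{i\ge0}e^iB$ be generated by $B$ and $e$. Since $\ad e$ is locally nilpotent on $B'$, the powers of $e$ form an Ore set, and $B''=B'[e^{-1}]=\bigoplus_{i\in\mathbb Z}e^iB$. Therefore the $B'$-linear map $E\to E\otimes_{B'}B''$ is a split monomorphism of $B$-modules. On the other hand, all groups $\Ext^i_{B'}(\k,(E\otimes_{B'}B'')[j])$ vanish, because $B''$ is flat over $B'$ and $\k\otimes_{B'}B''=0$. It follows that the restriction $h^d(B')\to h^d(B)$ is zero, contrary to \eqref{eq_detect}.
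\end{proof}

\begin{prop}
\label{prop_centralizer}
There is $n_1\ge\max(n_0,3)$ with the following property. For every $m\ge n_0$ there is a finite homogeneous set $Z\subset\pi^{\ge m}$ whose centralizer in $P_{n_1}$ is zero.
\end{prop}
\begin{proof}
Fix $m$ and consider finite homogeneous sets $Z$ with $Y_m\subset Z\subset\pi^{\ge m}$. Let $\Cent(Z)$ be the centralizer of $Z$ in $P_{n_0}$.

We claim that $\Cent(Z)$ has zero even part for some $Z$. Otherwise we construct nonzero homogeneous even elements $e_1,e_2,\ldots\in P_m$ as follows. Given $e_1,\ldots,e_{i-1}$, take $m_i\ge m$ larger than their degrees. Take $Z\supset Y_m\cup Y_{m_i}$ generating a subalgebra which contains $e_1,\ldots,e_{i-1}$, and choose $e_i\in\Cent(Z)$. Then $e_i\in P_{m_i}$ by Lemma~\ref{lemma_engel}.

The elements $e_1,\ldots,e_{d+1}$ commute with each other and with $Y_m$. They are algebraically independent, since their PBW symbols involve disjoint sets of variables. By Lemma~\ref{lemma_h}(2),(3), the algebra generated by them and $Y_m$ has $h^d=0$. This contradicts \eqref{eq_detect} and proves the claim.

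For such $Z$, all brackets and squares in $\Cent(Z)$ vanish. So $\Cent(Z)$ generates an exterior algebra, which is central in the algebra generated by $Z$ and $\Cent(Z)$. By Lemma~\ref{lemma_h} and \eqref{eq_detect}, $\Cent(Z)$ is finite-dimensional. Enlarging $Z$, we can arrange that $\Cent(Z)$ is the centralizer $J_m$ of the whole of $\pi^{\ge m}$ in $P_{n_0}$.

The $J_m$ form an increasing sequence of purely odd ideals of $\pi^{\ge n_0}$, with zero brackets and squares. Their union $J$ generates a normal exterior subalgebra of $E_{n_0}$. So $J$ is finite-dimensional, again by Lemma~\ref{lemma_h}. It suffices to take $n_1$ larger than all degrees in $J$.
\end{proof}

\begin{lemma}
\label{lemma_alpha}
There is a homogeneous even $\alpha\in\pi^{\ge 2n_1}$ such that $\pi$ has homogeneous elements of both parities not killed by any power of $\ad\alpha$.
\end{lemma}
\begin{proof}
The odd part of $\pi^{\ge n_1}$ is infinite-dimensional by Theorem~\ref{theorem_pi}(2). If all its squares and brackets vanished, it would generate a normal exterior subalgebra of $E_{n_1}$. This is impossible, since $h^d(E_{n_1})\ne0$. So there is an odd $b\in\pi^{\ge n_1}$ for which $\alpha=b^2$ is nonzero and homogeneous. Indeed, either a homogeneous $b$ will do, or all homogeneous odd elements have square zero and we take $b=b'+b''$ with $b',b''$ homogeneous and $[b',b'']\ne0$.

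By Lemma~\ref{lemma_engel} with $m>|\alpha|$, some homogeneous $v\in\pi$ is not killed by any power of $\ad\alpha=(\ad b)^2$. The same then holds for $[b,v]$, and so for one of its homogeneous components. That component has the opposite parity to $v$.
\end{proof}

\section{Symbols and integration by parts}
\label{section_symbols}

\subsection{The data}

Fix $\alpha$ as in Lemma~\ref{lemma_alpha}, so $|\alpha|\ge6$, and put $\delta=\ad\alpha$. In this section \emph{torsion} refers to the action of $\k[\delta]$. Applying powers of $\delta$ to the elements from Lemma~\ref{lemma_alpha}, we obtain homogeneous non-torsion elements $\beta,\gamma\in\pi$, with $\beta$ even and $\gamma$ odd, such that
$$|\alpha|<n<|\gamma|<n+|\alpha|,\qquad\text{where } n=|\beta|.$$
Put
$$\g=\k\alpha\oplus\pi^{\ge n},\qquad \Lambda=U(\g),\qquad B=E_n,\qquad P=P_n,\qquad \beta_i=\delta^i\beta.$$
Then $\Lambda=\bigoplus_{i\ge0}\alpha^iB$, and $\delta$ preserves $B$ and $P$.

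The graded $\k[\delta]$-module $\k[\delta^{\pm1}]\beta$ is injective, so the inclusion of $\k[\delta]\beta$ in it extends to $P$. Since $P$ vanishes in degrees below $n$, this extension is a retraction onto $\k[\delta]\beta$. We fix the resulting decomposition of graded $\k[\delta]$-modules
$$P=P'\oplus\k[\delta]\beta.$$

Take the set given by Proposition~\ref{prop_centralizer} for $m=3n+5|\alpha|$, and let $Z\subset\pi^{\ge m}$ be its projection to $P'$. Then
\begin{equation}
\label{eq_Z}
\text{no nonzero element of $P_{n_1}$ commutes with $Z$ and with all $\beta_i$.}
\end{equation}
Let $z_1,\ldots,z_r$ be the nonzero elements of $Z\cup\delta Z$. Put $\nu=3$ if $p\ne2$, and $\nu=2$ if $p=2$. Define homogeneous even elements of $B$ by
\begin{equation}
\label{eq_a}
a_0=\beta_0\beta_1\beta_\nu,\qquad
a_i=\begin{cases}\beta z_i&\text{if $z_i$ is even},\\ \gamma\beta z_i&\text{if $z_i$ is odd}\end{cases}\qquad(1\le i\le r).
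\end{equation}
Note that $|\alpha|<|\beta|<|a_0|<|a_i|$ for $i\ge1$.

\subsection{Symbols}

Let $F_lB$ be the span of products of at most $l$ elements of $P$, and let $S=\bigoplus_lS^l$ be the associated graded algebra. The \emph{symbol} of $f\in F_lB\setminus F_{l-1}B$ is its class in $S^l$. The words \emph{degree} and \emph{homogeneous} keep referring to the grading of~$E$.

By the PBW theorem (with exponents written in base $p$ if $p>1$), $S$ is the free graded-commutative algebra on $P$ modulo squares of odd elements and, for $p>1$, $p$-th powers of even elements. The commutator induces a Poisson bracket $\{\ ,\ \}\colon S^l\times S^j\to S^{l+j-1}$. The operator $\delta$ preserves each $S^l$ and is a derivation of both operations. We also read \eqref{eq_a} as defining elements of $S$.

Let $\dd\colon S\to S\otimes P$ be the derivation with $\dd v=1\otimes v$ for $v\in P$. It commutes with~$\delta$, which acts on tensor products by the Leibniz rule. For a homogeneous basis $(e_i)$ of $P$ we have
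\begin{equation}
\label{eq_d}
\dd f=\sum w_i\otimes e_i,\qquad \{f,a\}=\sum w_i\{e_i,a\},
\end{equation}
where $w_i$ is the right partial derivative of $f$ with respect to $e_i$. Since exponents are less than $p$ when $p>1$, we have $w_i=0$ if and only if $f$ does not involve $e_i$.

Write $S=S'\otimes S_\beta$, where $S'$ is generated by $P'$ and $S_\beta$ by the $\beta_i$. We call $S'\otimes S^j_\beta$ the part of \emph{weight} $j$. Let $P_\tors$ and $S_\tors$ be the torsion submodules, and write
$$f\equiv f'\quad\text{if}\quad f-f'\in\delta S+S_\tors.$$
In particular, $f\,\delta(f')\equiv-\delta(f)f'$.

\begin{lemma}
\label{lemma_symbols}
\begin{enumerate}
\item If $M,M'$ are graded $\k[\delta]$-modules and $M'$ is torsion-free, then $M\otimes M'$ is torsion-free.
\item $S_\tors$ is the subalgebra generated by $P_\tors$. In particular, $S_\tors\subset S'$. Thus $\equiv$ can be checked weight by weight, and in positive weights it is congruence modulo~$\delta S$.
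\item If $f\in F_lB\cap\delta B$, then the class of $f$ in $S^l$ is $\equiv0$.
\item Let $u\in S_\beta^j$, $j\ge1$, be homogeneous with $u\not\equiv0$. If $h\in S'$ and $hu\equiv0$, then $h=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Look at the component of a tensor whose first factor has the least degree.

(2) If $f$ is torsion, then so is $\dd f$. By (1), applied to $S\otimes(P/P_\tors)$, we get $\dd f\in S\otimes P_\tors$. So $f$ involves only variables from $P_\tors$, in a basis adapted to this subspace. The converse follows from the Leibniz rule.

(3) Write $f=\delta g+h$ with $h\in B$ torsion and $g\in F_jB$, where $j\ge l$ is as small as possible. Then $h\in F_jB$. If $j>l$, the class of $g$ in $S^j$ is torsion, and by (2) it lifts to a torsion element $g'\in F_jB$. The equality $f=\delta(g-g')+(h+\delta g')$ contradicts the choice of $j$. Hence $j=l$, as required.

(4) The graded $\k[\delta]$-module $S^j_\beta$ is torsion-free and bounded below, so it is free, and $u$ is part of a basis. It remains to note that $h\otimes\delta^iu\mapsto(-\delta)^ih$ identifies the cokernel of $\delta$ on $S'\otimes\k[\delta]u$ with $S'$.
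\end{proof}

The next calculation uses the symbolic method of Gelfand and Dikii \cite{GD}. For $m\ge1$ let $\Delta_m$ be the derivation of $S_\beta$ with $\Delta_m\beta_i=\beta_{i+m}$. Thus $\Delta_1=\delta$.

\begin{lemma}
\label{lemma_monomials}
\begin{enumerate}
\item One has $\beta_1\beta_\nu\not\equiv0$. For every $l\ge0$, at least one of $\beta_0\beta_l$ and $\beta_0\beta_{l+1}$ is $\not\equiv0$.
\item One has $a_0\not\equiv0$. If $\Delta_ma_0\equiv0$, then $m$ is a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s$ be even if $p\ne2$, and odd if $p=2$. On the span of the monomials $\beta_i\beta_j$ with $i+j=s$, the linear form $\beta_i\beta_j\mapsto(-1)^i$ is well defined and kills the image of $\delta$. So none of these monomials is $\equiv0$.

(2) Consider the linear map
$$S^3_\beta\to\k[s_1,s_2,s_3],\qquad \beta_i\beta_j\beta_l\mapsto\sum_{w\in\mathfrak S_3}s_{w(1)}^is_{w(2)}^js_{w(3)}^l.$$
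It is well defined, because the formula gives zero on monomials vanishing in $S$. It turns $\Delta_m$ into multiplication by $q_m=s_1^m+s_2^m+s_3^m$, and it sends $a_0$ to $q_1q_\nu-q_{\nu+1}$. The prime $q_1$ divides $q_m$ exactly when $s_1^m+s_2^m+(-s_1-s_2)^m=0$, that is, when $m$ is a power of $p$. Since $\nu+1$ is not a power of $p$, both claims follow.
\end{proof}

\begin{prop}
\label{prop_key}
Let $\sigma\in S^l$, $l\ge1$, be homogeneous. If $\delta\sigma=0$ and $\{\sigma,a_i\}\equiv0$ for $0\le i\le r$, then $\sigma=0$.
\end{prop}
\begin{proof}
Assume $\sigma\ne0$. We will contradict \eqref{eq_Z}.

\emph{Step 1: removing $\gamma$.} Choose a linear form on $P$, supported in degree $|\gamma|$, which kills $P_\tors$ and sends $\gamma$ to $1$. Extend it to an odd derivation $\partial$ of $S$. For degree reasons $\partial$ kills $\delta P$, $[P,P]$, $\beta$ and the $z_i$. Hence $\partial$ commutes with $\delta$ and is a derivation of the Poisson bracket. It also kills $S_\tors$, which contains $\sigma$. Applying $\partial$ to $\{\sigma,a_i\}\equiv0$ for odd $z_i$, we conclude that
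\begin{equation}
\label{eq_betaz}
\{\sigma,\beta z\}\equiv0\quad\text{for all } z\in Z\cup\delta Z.
\end{equation}

\emph{Step 2: extracting a primitive element.} Write $\dd\sigma=\sum w_i\otimes e_i$ in a basis adapted to $P_\tors$, and let $W\subset S'$ be the span of the $w_i$. Since $\delta\,\dd\sigma=0$, the space $W$ is $\delta$-stable. Let $\rho$ be the largest degree of a variable occurring in $\sigma$. Then the least degree in $W$ is $|\sigma|-\rho$. Choose a nonzero linear form $\psi$ on $W$ supported in that degree, and put
$$e=\sum\psi(w_i)e_i\in P,\qquad e\ne0.$$
As $\psi\delta=0$, the map $\psi\otimes1\colon W\otimes S\to S$ commutes with $\delta$. In particular, $\delta e=0$. We need two properties of $\psi$.

\smallskip
(A) \emph{If $a\in S^j$, $j\ge1$, and $\{\sigma,a\}\equiv0$, then the component of $\{e,a\}$ in $S_\beta^j$ is $\equiv0$.}

By \eqref{eq_d}, the weight $j$ part of $\{\sigma,a\}$ lies in $W\otimes S^j_\beta$, and $\psi\otimes1$ sends it to the component in question. It lies in $\delta(S'\otimes S^j_\beta)$ by assumption. So it lies in $\delta(W\otimes S^j_\beta)$, because $(S'/W)\otimes S^j_\beta$ is torsion-free. This proves (A).

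\smallskip
(B) \emph{If a homogeneous $\theta\in W\otimes P$ of degree greater than $|\sigma|$ is killed by the multiplication $W\otimes P\to S$, then $(\psi\otimes1)\theta=0$.}

Elements of $W$ involve only variables of degree at most $\rho$. So the component of $\theta$ in $W\otimes P^{>\rho}$ must vanish. The other component is killed by $\psi\otimes1$ for degree reasons. This proves (B).

\smallskip
For $v\in P$ put $\theta_v=\sum w_i\otimes[e_i,v]$. Its image in $S$ is $\{\sigma,v\}$, and $(\psi\otimes1)\theta_v=[e,v]$. Let $\theta_v'$ be its component in $W\otimes P'$, and let $h_v\in S'$ be the image of $\theta'_v$.

\emph{Step 3: the action of $e$ on $\beta$.} Since $\{\sigma,\beta_i\}=\delta^i\{\sigma,\beta\}$, the weight $2$ part of $\{\sigma,a_0\}$ is
$$h_\beta\beta_1\beta_\nu+\delta(h_\beta)\beta_0\beta_\nu+\delta^\nu(h_\beta)\beta_0\beta_1
\equiv h_\beta\bigl(\beta_1\beta_\nu-\delta(\beta_0\beta_\nu)+(-\delta)^\nu(\beta_0\beta_1)\bigr).$$
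Lemmas~\ref{lemma_symbols}(4) and~\ref{lemma_monomials}(1) give $h_\beta=0$. By (B), we get $[e,\beta]=\mu\beta_m$ for some $\mu\in\k$ and $m\ge1$. If $\mu=0$, we take $m=1$. If $\mu\ne0$, then (A) gives $\Delta_ma_0\equiv0$. In either case $m$ is a power of $p$. Consequently
$$\alpha^m\in P_{n_1},\qquad \ad(\alpha^m)=\delta^m,\qquad(-\delta)^m=-\delta^m.$$

\emph{Step 4: the action of $e$ on $Z$.} Let $z\in Z$, and write $\theta_\beta=\theta'_\beta+\sum g_i\otimes\beta_i$. The weight $1$ part of $\{\sigma,\beta z\}$ is
$$h_z\beta+\sum g_iz\beta_i\equiv\Bigl(h_z+\sum(-\delta)^i(g_iz)\Bigr)\beta.$$
By \eqref{eq_betaz} and Lemma~\ref{lemma_symbols}(4), the expression in parentheses vanishes. So (B) applies to $\theta'_z+\sum(-\delta)^i(g_i\otimes z)$. It shows that the component of $[e,z]$ in $P'$ is $\mu\delta^mz$. Thus for some $\lambda\in\k$ and $j\ge0$,
$$[e,z]=\mu\delta^mz+\lambda\beta_j,\qquad[e,\delta z]=\mu\delta^{m+1}z+\lambda\beta_{j+1}.$$
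Applying (A) to $\beta z$ and $\beta\,\delta z$, we find $\lambda\beta_0\beta_j\equiv0$ and $\lambda\beta_0\beta_{j+1}\equiv0$. Hence $\lambda=0$ by Lemma~\ref{lemma_monomials}(1).

We have shown that $e-\mu\alpha^m\in P_{n_1}$ commutes with $Z$ and with all $\beta_i$. It is nonzero, since $0\ne e\in B$ and $\alpha^m\notin B$. This contradicts \eqref{eq_Z}.
\end{proof}

\section{Orthogonal bricks}
\label{section_bricks}

\subsection{Ungraded modules}

Let $K$ be a field extension of $\k$. Lemma~\ref{lemma_symbols} and Proposition~\ref{prop_key} remain valid after tensoring with $K$, since the conditions involved are $\k$-linear.

\begin{definition}
A matrix $A=(A_{ij})_{0\le i,j\le r}$ over $B_K=B\otimes K$ is \emph{admissible} if its only nonzero entries are
$$A_{ii}=\lambda_ia_i+\mu_ib_i\quad(0\le i\le r),\qquad A_{0i}=\kappa_i\beta\quad(1\le i\le r).$$
Here $\lambda_i,\mu_i,\kappa_i\in K^*$, and the $b_i\in\pi$ are nonzero homogeneous even elements whose degrees are distinct and exceed all $|a_j|$. Two admissible matrices are \emph{disjoint} if their sets of degrees $\{|b_i|\}$ are disjoint.
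\end{definition}

Let $N_A$ be the cokernel of left multiplication by the matrix $\alpha+A$ on $\Lambda_K^{r+1}$. It is an ungraded $\Lambda_K$-module.

\begin{prop}
\label{prop_ungraded}
For admissible $A$ one has $\End(N_A)=K$. For disjoint admissible $A,A'$ one has $\Hom(N_A,N_{A'})=0$.
\end{prop}
\begin{proof}
Division with remainder identifies $N_A$ with $B_K^{r+1}$, on which $\alpha$ acts by $v\mapsto-\delta v-Av$. So homomorphisms $N_A\to N_{A'}$ are matrices $c$ over $B_K$ with
\begin{equation}
\label{eq_c}
\delta c+A'c-cA=0.
\end{equation}
If $|b'_i|\ne|b_j|$, the operator $x\mapsto\delta x+A'_{ii}x-xA_{jj}$ is injective. To see this, look at the component of highest degree and recall that $b_i'$ and $b_j$ are not zero divisors. For disjoint $A,A'$, equation \eqref{eq_c} therefore gives successively $c_{i0}=0$, $c_{ij}=0$, $c_{00}=0$ and $c_{0j}=0$ for all $i,j\ge1$.

Now let $A'=A$. The same argument gives $c_{ij}=0$ for $i\ge1$, $j\ne i$. The remaining equations are
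\begin{align}
\label{eq_diag}
\delta c_{ii}+[A_{ii},c_{ii}]&=0&&(0\le i\le r),\\
\label{eq_link}
\delta c_{0i}+A_{00}c_{0i}-c_{0i}A_{ii}+\kappa_i(\beta c_{ii}-c_{00}\beta)&=0&&(1\le i\le r).
\end{align}
Let $c_i$ be the homogeneous component of $c_{ii}$ of least degree, with $c_i=0$ if $c_{ii}=0$. The components of \eqref{eq_diag} in degrees $|c_i|+|\alpha|$ and $|c_i|+|a_i|$ show that
\begin{equation}
\label{eq_first}
\delta c_i=0,\qquad[a_i,c_i]\in\delta B_K.
\end{equation}

Fix $i\ge1$. We claim that \emph{either $c_{00},c_{ii},c_{0i}$ all vanish, or $c_0$ and $c_i$ are nonzero and have the same symbol}.

Suppose they do not all vanish. Let $x$, $c_0'$, $c_i'$ be the components of $c_{0i}$, $c_{00}$, $c_{ii}$ in degrees $D-|a_0|$, $D-n$, $D-n$, where $D$ is the least integer for which one of these is nonzero. Then $c'_0\in\{0,c_0\}$ and $c'_i\in\{0,c_i\}$. The components of \eqref{eq_link} in degrees $D-|a_0|+|\alpha|$ and $D$ give
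$$\delta x=0,\qquad\lambda_0a_0x+\kappa_i(\beta c_i'-c_0'\beta)\in\delta B_K.$$
Take the least $l$ with $x\in F_{l-2}B_K$ and $c_0',c_i'\in F_lB_K$. The classes $\bar x\in S_K^{l-2}$ and $\bar c_0,\bar c_i\in S_K^l$ are not all zero. They are killed by $\delta$, so they have weight zero. By Lemma~\ref{lemma_symbols}(3),
$$\lambda_0\bar xa_0+\kappa_i(\bar c_i-\bar c_0)\beta\equiv0.$$
The two terms have weights $3$ and $1$. Lemmas~\ref{lemma_symbols}(4) and~\ref{lemma_monomials}(2) give $\bar x=0$ and $\bar c_i=\bar c_0$. Hence $\bar c_0\ne0$, and the claim follows.

Subtracting a scalar matrix from $c$, we may assume that $c_{00}$ has no constant term. If $c_{00}\ne0$, then all $c_i$ have a common nonzero symbol $\sigma\in S_K^l$ with $l\ge1$. By \eqref{eq_first} and Lemma~\ref{lemma_symbols}(3), this contradicts Proposition~\ref{prop_key}. So $c_{00}=0$, and the claim gives $c=0$.
\end{proof}

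\subsection{Graded modules}

\begin{theorem}
\label{theorem_bricks}
There are graded $\Lambda$-modules $N_1,N_2,\ldots$ with the following properties.
\begin{enumerate}
\item Each $N_j$ is the cokernel of an injective map between nonzero graded free modules of finite rank, whose matrix has entries of positive degree.
\item $\Hom^\bullet(N_j,N_j)=\k$, and $\Hom^\bullet(N_j,N_l)=0$ for $j\ne l$.
\item For $j\ne l$ the numbers $\dim\Ext^1(N_j,N_l[s])$, $s\in\mathbb Z$, are unbounded.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{theorem_pi}(2) we can choose nonzero $y_1\in\pi^{n+2}$ and $y_2\in\pi^{n+4}$. We can also choose infinitely many tuples $(b_0,\ldots,b_r)$ as in the definition of admissibility, with pairwise disjoint sets of degrees. For one such tuple and a homogeneous even $x$ with $|\alpha|\le|x|\le|b_i|$, put
$$x^{(i)}=y_1^{(|x|-|\alpha|)/2}\,y_2^{(|b_i|-|x|)/2}\,x.$$
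The exponents add up to $m_i=(|b_i|-|\alpha|)/2$, and the degree of $x^{(i)}$ is $D_i=|\alpha|+m_i|y_2|$. Neither depends on $x$. Let $G$ be the matrix whose nonzero entries are
$$G_{ii}=\alpha^{(i)}+a_i^{(i)}+b_i^{(i)}\quad(0\le i\le r),\qquad G_{0i}=\beta^{(i)}\quad(1\le i\le r).$$
It defines a graded map $\bigoplus_i\Lambda[-D_i]\to\Lambda^{r+1}$. Let $N$ be its cokernel. The modules $N_j$ are obtained in this way from the chosen tuples.

Write $\Lambda[t]=\Lambda\otimes\k[t_1,t_2]$ and $K=\k(t_1,t_2)$. Choose a linear map $\chi\colon\g\to\k t_1\oplus\k t_2$ with $\chi(y_i)=t_i$ which vanishes outside degrees $n+2$ and $n+4$. Brackets and squares in $\g$ have degree at least $n+|\alpha|\ge n+6$, so $\chi$ kills them. Hence $x\mapsto x+\chi(x)$ defines an automorphism $\tau$ of the ungraded $\k[t_1,t_2]$-algebra $\Lambda[t]$. It fixes $\alpha$, $\beta$, the $a_i$ and the $b_i$.

The $i$-th column of $\tau(G)$ has degree $m_i$ in $t_1,t_2$. The leading forms of the columns make up a matrix $\bar G$, obtained from $G$ by writing $t_1,t_2$ for $y_1,y_2$ in each $x^{(i)}$. Let $\bar N$ be the cokernel of $\bar G$ over $\Lambda[t]$. Dividing the $i$-th column by $t_2^{m_i}$ shows that
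$$\bar N\otimes_{\k[t_1,t_2]}K\cong N_A$$
for an admissible $A$. Different tuples give disjoint matrices.

The matrix $\bar G$ is triangular. The components of $\bar G_{ii}$ of least and greatest degree in $\Lambda$ are $t_2^{m_i}\alpha$ and $t_1^{m_i}b_i$. So $\bar G$ is injective. It stays injective modulo any irreducible polynomial in $t_1,t_2$, since one of $t_1,t_2$ stays nonzero. It follows that $\bar N$ is torsion-free over $\k[t_1,t_2]$.

By Proposition~\ref{prop_ungraded}, there are now no nonzero maps between the modules $\bar N$ for different tuples, and every endomorphism of $\bar N$ is multiplication by an element of $K$. This element is a polynomial, as one sees on $\bar N\otimes_\Lambda\k=\k[t_1,t_2]^{r+1}$.

Since $\bar G$ is injective, so are $\tau(G)$ and $G$, which proves (1). For the same reason, the filtration of $\coker\tau(G)$ by degree in $t_1,t_2$ has associated graded module $\bar N$. Let $f\colon\coker\tau(G)\to\coker\tau(G')$ be a nonzero homomorphism, and take the least $l\ge0$ such that $f$ raises the filtration by at most $l$. Then $f$ induces a nonzero map $\bar N\to\bar N'$. So $G=G'$, and the induced map is multiplication by a form of degree~$l$. Subtracting this form and arguing by induction on $l$, we see that $f\in\k[t_1,t_2]$. As $\tau$ is an automorphism, the same description holds for maps between the modules $N_j\otimes\k[t_1,t_2]$. This proves (2).

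Finally, let $N,N'$ come from different tuples, and let $h(q)$ be the Hilbert series of $\Lambda$. By (1) and (2),
$$\sum_s\dim\Ext^1(N,N'[s])\,q^s=\sum_{i,j}q^{-D_i}(1-q^{D_i})(1-q^{D'_j})h(q).$$
Here $D_i\ne D'_j$ are even and at least $n$. So $(1-q^{D_i})(1-q^{D_j'})h(q)$ counts the PBW monomials which omit two given basis elements of $\g$. Since $\g$ is nonzero in every degree $\ge n$, the numbers of quadratic monomials are already unbounded. This proves~(3).
\end{proof}

\section{Objects of the form $X_M$}
\label{section_objects}

A full subcategory of graded $\Lambda$-modules containing $0$ is called \emph{wide} if it is closed under shifts, kernels, cokernels and extensions. A set $\Sigma$ of nonzero graded modules is a \emph{semibrick} if every nonzero map $M\to M'[j]$ with $M,M'\in\Sigma$ has $M=M'$, $j=0$, and is invertible. For a semibrick $\Sigma$, let $\WW(\Sigma)$ consist of the modules having a finite filtration by shifts of members of $\Sigma$. By Ringel's simplification \cite[\S1.2]{Ri}, $\WW(\Sigma)$ is wide, and these shifts are its simple objects.

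Put $\NN=\WW(N_1,N_2,\ldots)$. Its objects have finite length in $\NN$, and each $M\in\NN$ has a resolution $0\to L_1\to L_0\to M\to0$ by graded free modules of finite rank. Since $\Lambda\subset E$, the matrix of $L_1\to L_0$ defines a morphism $\widetilde L_1\to\widetilde L_0$ between finite sums of shifts of $\k$ in $D^b(\modd R)$. We denote its cone by $X_M$. As $E$ is free over $\Lambda$,
$$H(X_M)\cong M\otimes_\Lambda E.$$
For a wide $\WW\subset\NN$ put $T(\WW)=\langle X_M\rangle_{M\in\WW}$. Let $\vec\WW$ be the category of graded $\Lambda$-modules in which every finite subset lies in a submodule belonging to $\WW$.

\begin{lemma}
\label{lemma_realize}
For every thick $T\subset\langle\k\rangle$, the modules $M\in\NN$ with $X_M\in T$ form a wide subcategory. Hence, if $\WW$ is the smallest wide subcategory containing a set $\mathcal S\subset\NN$, then $T(\WW)=\langle X_M\rangle_{M\in\mathcal S}$.
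\end{lemma}
\begin{proof}
We use the triangle $\widetilde L_1\to\widetilde L_0\to X_M\to\widetilde L_1[1]$. An $E$-linear map $H(X_M)\to H(Y)$ gives a morphism $\widetilde L_0\to Y$ vanishing on $\widetilde L_1$. So it is induced by a morphism $X_M\to Y$. In particular, any $Y\in\langle\k\rangle$ with $H(Y)\cong H(X_M)$ is isomorphic to $X_M$.

Call a morphism a \emph{ghost} if $H$ kills it. A ghost out of $X_M$ factors through $\widetilde L_1[1]$. So any composition of two ghosts out of $X_M$ is zero, as in the usual ghost lemma.

Given an exact sequence $0\to M'\to M\to M''\to0$ in $\NN$, realize the first map and take its cone. We get a triangle $X_{M'}\to X_M\to X_{M''}\to X_{M'}[1]$ whose last arrow is a ghost. This proves closure under extensions, and closure under shifts is clear.

For $f\colon M\to M'$ in $\NN$, consider the composition $X_M\to X_{\im f}\to X_{M'}$. By the octahedral axiom, its cone is an extension of $X_{\coker f}$ by $X_{\ker f}[1]$, with connecting morphism
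$$X_{\coker f}\to X_{\im f}[1]\to X_{\ker f}[2].$$
This is a composition of two ghosts. Hence the cone is $X_{\ker f}[1]\oplus X_{\coker f}$, which proves closure under kernels and cokernels.
\end{proof}

\begin{lemma}
\label{lemma_induced}
For a graded $\Lambda$-module $M$, the $\Lambda$-module $M\otimes_\Lambda E$ is the union of a chain $M=M_0\subset M_1\subset\ldots$ whose successive quotients are shifts of $M$.
\end{lemma}
\begin{proof}
Take a homogeneous basis of a complement to $\g$ in $\pi$. It is finite, and the PBW monomials in it form a basis of $E$ as a left $\Lambda$-module. List them as $u_0=1,u_1,\ldots$ by increasing length and, for equal lengths, by decreasing degree. For homogeneous $x\in\g$, the commutator $[u_i,x]$ has greater degree than $u_i$ and no greater PBW length. So it lies in $\sum_{j<i}\Lambda u_j$. Thus the sums $\sum_{j\le i}\Lambda u_j$ are $\Lambda$-bimodules, and tensoring with $M$ gives the required chain. The $i$-th quotient is identified with a shift of $M$ by $v\otimes u_i\mapsto(-1)^{|v||u_i|}v$.
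\end{proof}

\begin{lemma}
\label{lemma_ind}
Let $\WW\subset\NN$ be wide. For every $X\in T(\WW)$ the $\Lambda$-module $H(X)$ belongs to $\vec\WW$.
\end{lemma}
\begin{proof}
This holds for the generators $X_M$ by Lemma~\ref{lemma_induced}. So it suffices to show that $\vec\WW$ is wide.

Let $f\colon Y\to Y'$ be a map in $\vec\WW$. Write $Y=\bigcup Y_i$ and $Y'=\bigcup Y'_j$ as directed unions of submodules from $\WW$. Each $Y_i$ is finitely generated, so it maps to some $Y'_j$. Hence $\ker f=\bigcup\ker(f|_{Y_i})$ lies in $\vec\WW$. For fixed $j$, the submodules $f(Y_i)\cap Y'_j$ belong to $\WW$. They stabilize, because $Y_j'$ has finite length in $\WW$. Thus the image of $Y'_j$ in $\coker f$ belongs to $\WW$, and $\coker f\in\vec\WW$.

For extensions it is enough to treat an extension of $M\in\WW$ by $Y=\bigcup Y_i$. The functor $\Ext^1(M,-)$ commutes with directed unions. So this extension is a directed union of extensions of $M$ by the $Y_i$ for large $i$.
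\end{proof}

\begin{prop}
\label{prop_reflect}
Let $\WW\subset\NN$ be wide and $M\in\NN$. Then $X_M\in T(\WW)$ if and only if $M\in\WW$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma_realize}, $\WW'=\{M\in\NN\mid X_M\in T(\WW)\}$ is wide. Suppose $\WW'\ne\WW$.

First we find $0\ne M\in\WW'$ with $\Hom(\WW,M)=0$. Take a simple object $M'$ of $\WW'$ not lying in $\WW$. If $\Hom(\WW,M')=0$, put $M=M'$. Otherwise some simple object $L$ of $\WW$ maps onto $M'$, and we let $M$ be the kernel. It is a nonzero proper submodule of $L$, while every nonzero map from an object of $\WW$ to $L$ is surjective.

Next we enlarge $M$ by the standard construction of universal extensions. Put $Q_0=M$, and define
$$0\to Q_j\to Q_{j+1}\to\bigoplus_LL^{(I_L)}\to0.$$
Here $L$ runs through the simple objects of $\WW$ up to isomorphism, and the extension is given by a basis $I_L$ of $\Ext^1(L,Q_j)$ over the division ring $\End L$. For each $L$ the connecting map to $\Ext^1(L,Q_j)$ is bijective. By induction, $\Hom(L,Q_{j+1})=0$, and the map $\Ext^1(L,Q_j)\to\Ext^1(L,Q_{j+1})$ is zero. So $Q=\bigcup Q_j$ satisfies $\Hom(\WW,Q)=\Ext^1(\WW,Q)=0$.

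By Lemma~\ref{lemma_ind}, $M\subset Y\subset M\otimes_\Lambda E$ for some $Y\in\WW$. The module $Y/M\in\NN$ has projective dimension at most one, so $\Ext^1(M[j],Q)=0$ for all $j$. By Lemma~\ref{lemma_induced}, the inclusion $M\to Q$ therefore extends to $M\otimes_\Lambda E$. Its restriction to $Y$ is nonzero, which contradicts $\Hom(\WW,Q)=0$.
\end{proof}

\section{Subcategories indexed by the Cantor set}
\label{section_lattice}

We adapt the method of overlapping words from \cite{EL}. There, the two branches of a tree are made from words without overlaps. Here we allow exactly one overlap, so that the two branches together generate their parent.

Call $0\ne M\in\NN$ \emph{uniserial} if its subobjects in $\NN$ form a chain.

\begin{lemma}
\label{lemma_concat}
For uniserial $M,M'\in\NN$ there are a uniserial module $M*M'\in\NN$, an integer $j$ and an exact sequence
$$0\to M\to M*M'\to M'[j]\to0.$$
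\end{lemma}
\begin{proof}
Let $L$ be the simple quotient of $M$ in $\NN$, and let $L'$ be the simple subobject of $M'$. Since objects of $\NN$ have projective dimension at most one, there are surjections
$$\Ext^1(M'[j],M)\to\Ext^1(L'[j],L)\to\Ext^1(L'[j],\k[s]),$$
where $\k[s]$ is a quotient of $L$. The last group is nonzero for some $j$ by Theorem~\ref{theorem_bricks}(1). Take an extension with nonzero image in the middle group. A subobject of it which neither contains $M$ nor is contained in $M$ would split the induced extension of $L'[j]$ by $L$. So the extension is uniserial.
\end{proof}

The module $M*M'$ involves a choice, and any choice will do. Note that
\begin{equation}
\label{eq_unzip}
\text{a wide subcategory containing $M*M'$ and $M'*M''$ contains $M,M',M''$.}
\end{equation}
Indeed, up to shifts these are the kernel, image and cokernel of the composition $M*M'\to M'[j]\to(M'*M'')[j]$. Compare \cite[Lemma 4.2(3)]{EL}.

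\begin{definition}
A \emph{triple} is an ordered semibrick $\Sigma=(\x,\y,\z)$ of three uniserial modules. The \emph{type} of a uniserial $M\in\WW(\Sigma)$ is the word in $\x,\y,\z$ listing its composition factors in $\WW(\Sigma)$ from bottom to top, ignoring shifts. We say that $M$ is \emph{$\Sigma$-framed} if its type begins with $\x$ and ends with $\z$.
\end{definition}

The type of $M*M'$ is the concatenation of the two types. For a nonzero map $M\to M'[j]$ of uniserial modules in $\WW(\Sigma)$, the type of the image is both a suffix of the type of $M$ and a prefix of the type of $M'$. We call such a word an \emph{overlap}.

\begin{lemma}
\label{lemma_split}
For every triple $\Sigma$ there are triples $\Sigma_0,\Sigma_1$ of $\Sigma$-framed modules with the following properties.
\begin{enumerate}
\item The smallest wide subcategory containing $\Sigma_0\cup\Sigma_1$ is $\WW(\Sigma)$.
\item Every member of $\Sigma_i$ has a $\Sigma$-framed submodule $M$ with $\Hom(M,\WW(\Sigma_{1-i}))=0$.
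\item Every $\Sigma_i$-framed module is $\Sigma$-framed and has no nonzero maps to or from objects of $\WW(\Sigma_{1-i})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose uniserial modules $s$ and $w$ of types $\x\y\z$ and $\x\y^2\z$, and put
$$u=\x*s,\qquad v=s*\z,\qquad\y_0=u*w,\qquad\y_1=w*v.$$
Choose four more uniserial modules, so that the types are as follows:
$$\begin{array}{lll}
\x_0\colon\ \x\y^3\z,\qquad&\y_0\colon\ \x^2\y\z\x\y^2\z,\qquad&\z_0\colon\ \x\y^4\z,\\
\x_1\colon\ \x\y^5\z,&\y_1\colon\ \x\y^2\z\x\y\z^2,&\z_1\colon\ \x\y^6\z.
\end{array}$$
Put $\Sigma_i=(\x_i,\y_i,\z_i)$. An overlap of two of these six words begins with $\x$ and ends with $\z$. By inspection, the only overlaps are each whole word with itself, and the word $\x\y^2\z$ as a suffix of $\y_0$ and a prefix of $\y_1$. Thus $\Sigma_0$ and $\Sigma_1$ are triples.

It also follows that in (2) we may take the member itself, except for $\y_0$. For $\y_0$ take the submodule $u$. No nonempty suffix of its type $\x^2\y\z$ is a prefix of a word in the second row.

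For (1), apply \eqref{eq_unzip} to $\y_0,\y_1$ to obtain $u,v$. Apply it to $u,v$ to obtain $\x,s,\z$, and hence also $\y$.

For (3), let $M$ be $\Sigma_0$-framed. Its type with respect to $\Sigma$ begins with $\x\y^3\z$ and ends with $\x\y^4\z$. So an overlap with a word of the second row, in either order, contains $\x\y^3\z$ or $\x\y^4\z$. Neither occurs in the second row. The case of $\Sigma_1$ is the same, with $\x\y^5\z$ and $\x\y^6\z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_cantor}]
Start from $\Sigma_\emptyset=(N_1,N_2,N_3)$ and apply Lemma~\ref{lemma_split} repeatedly. We get a triple $\Sigma_\e$ for every finite binary word $\e$. Call two words \emph{incomparable} if neither extends the other. Lemma~\ref{lemma_split}(3), applied at their longest common prefix, gives the following.

\smallskip
$(*)$ \emph{If $\e,\eta$ are incomparable, a $\Sigma_\e$-framed module has no nonzero maps to or from objects of $\WW(\Sigma_\eta)$.}
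\smallskip

Identify the Cantor set with the set of infinite binary sequences, and let $[\e]$ be the cylinder of sequences beginning with $\e$. A clopen set $C$ is the disjoint union of the finitely many maximal cylinders contained in it. Let $\Sigma_C$ be the union of the corresponding triples.

The set $\Sigma_C$ is a semibrick. Indeed, two distinct maximal cylinders $[\e],[\eta]$ in $C$ are not of the form $[\zeta0],[\zeta1]$. So, after interchanging them if necessary, $\e=\e'i$ with $\e'$ incomparable with $\eta$. Members of $\Sigma_\e$ are $\Sigma_{\e'}$-framed, and $(*)$ applies. Put
$$T_C=T(\WW(\Sigma_C))=\langle X_M\rangle_{M\in\Sigma_C},$$
where the equality is Lemma~\ref{lemma_realize}. This subcategory is finitely generated, and it is zero only for $C=\emptyset$.

By Lemma~\ref{lemma_split}(1), for any large $l$ the category $\WW(\Sigma_C)$ is the smallest wide subcategory containing all $\Sigma_\e$ with $\e$ of length $l$ and $[\e]\subset C$. Together with Lemma~\ref{lemma_realize}, this proves (1). In particular, $C\mapsto T_C$ preserves inclusions, and $T_C\cap T_{C'}\ne0$ when $C\cap C'\ne\emptyset$.

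Now let $C,C'$ be disjoint and nonempty, and suppose $0\ne X\in T_C\cap T_{C'}$. By Lemma~\ref{lemma_ind} for $\WW(\Sigma_C)$, the module $H(X)$ contains a shift of a member of some $\Sigma_{\zeta i}$ with $[\zeta i]\subset C$. By Lemma~\ref{lemma_split}(2), it therefore contains a $\Sigma_\zeta$-framed module $M$ with $\Hom(M,\WW(\Sigma_{\zeta(1-i)}))=0$.

If $[\eta]\subset C'$, then $\eta$ either extends $\zeta(1-i)$ or is incomparable with $\zeta$. Using $(*)$ in the second case, we get $\Hom(M,\WW(\Sigma_\eta))=0$ in both. Hence $\Hom(M,\WW(\Sigma_{C'}))=0$. But by Lemma~\ref{lemma_ind} for $\WW(\Sigma_{C'})$, the finitely generated module $M$ lies in a submodule of $H(X)$ belonging to $\WW(\Sigma_{C'})$. This contradiction proves (2).

Finally, if $C\not\subset C'$, then $T_{C\setminus C'}$ is a nonzero subcategory of $T_C$ meeting $T_{C'}$ in zero. This proves (3).
\end{proof}

\section{The dichotomy and wildness}
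\label{section_applications}

\begin{proof}[Proof of Theorem~\ref{theorem_dichotomy}]
(1) $\Longrightarrow$ (3). Take the subcategories $T_{[\e]}$ from Theorem~\ref{theorem_cantor}.

(1) $\Longrightarrow$ (4). Let $L$ be a countable join-semilattice. The map
$$a\mapsto\{*\}\sqcup\{b\in L\mid a\not\le b\}$$
sends $L$ injectively to nonempty subsets of $\{*\}\sqcup L$, and it takes joins to unions. These subsets generate a countable Boolean algebra. Every nontrivial countable Boolean algebra embeds in the algebra of clopen subsets of the Cantor set. It remains to compose with $C\mapsto T_C$.

Each of (3) and (4) clearly implies (2).

(2) $\Longrightarrow$ (1). Suppose $R$ is a complete intersection. Letz \cite[Section 2]{Le} proved that, for $X,Y\in D^b(\modd R)$, one has $X\in\langle Y\rangle$ if and only if $X\otimes_R\widehat R\in\langle Y\otimes_R\widehat R\rangle$. So $\LL(R)$ embeds in $\LL(\widehat R)$ as an ordered set. By Theorem~\ref{theorem_ci}, the latter embeds in the set of closed subsets of a Noetherian space. Hence the descending chain condition holds in $\LL(R)$.
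\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_wild}]
Let $g_0=1,g_1,\ldots,g_m$ generate $\Gamma$, and let $0\to L_1\to L_0\to N_2\to0$ be a free resolution. By Theorem~\ref{theorem_bricks}(3), there are an integer $s$ and maps $\xi_0,\ldots,\xi_m\colon L_1\to N_1[s]$ with linearly independent classes in $\Ext^1(N_2,N_1[s])$. For a finite-dimensional $\Gamma$-module $V$, push out $V\otimes L_1\to V\otimes L_0$ along the map $v\otimes x\mapsto\sum_ivg_i\otimes\xi_i(x)$. We obtain an extension
$$0\to V\otimes N_1[s]\to\Phi(V)\to V\otimes N_2\to0.$$
This defines a faithful exact functor $\Phi$ with values in $\NN$. Put $X(V)=X_{\Phi(V)}$.

By Theorem~\ref{theorem_bricks}(2), a map $\Phi(V)\to\Phi(V')[j]$ respects these extensions and is determined by its effect on the outer terms. So it is zero for $j\ne0$. For $j=0$ it is given by linear maps $f_1,f_2\colon V\to V'$, and independence of the classes $\xi_i$ forces $f_1(vg_i)=f_2(v)g_i$ for all $i$. Thus $f_1=f_2$ is $\Gamma$-linear, and $\Phi$ is full.

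Let $\mathcal V$ be the closure of $\{V_i\}\cup\{0\}$ under kernels, cokernels and extensions. The images of its simple objects, taken up to isomorphism, form a semibrick $\Sigma$. By exactness of $\Phi$, the category $\WW(\Sigma)$ contains $\Phi(\mathcal V)$ and is the smallest wide subcategory containing all $\Phi(V_i)$. By Lemma~\ref{lemma_realize} and Proposition~\ref{prop_reflect}, we have $X(V)\in\langle X(V_i)\rangle_{i\in I}$ if and only if $\Phi(V)\in\WW(\Sigma)$.

It remains to check that $\Phi(V)\in\WW(\Sigma)$ implies $V\in\mathcal V$. If $V\ne0$, then $\Phi(V)$ has a submodule $\Phi(V')[j]$ with $V'$ simple in $\mathcal V$. By the description of maps above, $j=0$ and the inclusion comes from an inclusion $V'\subset V$. Then $\Phi(V/V')\in\WW(\Sigma)$, and we conclude by induction on $\dim V$.
\end{proof}

\end{document}
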